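\documentclass{article}
\usepackage{amsmath, amsthm, amssymb, amsfonts}
\title{Semi-classical twists with and without quantum analogues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ve}{\varepsilon}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
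\begin{document}
\maketitle
\begin{abstract}
We ask which twists of $U(\h)[[t]]$ can be obtained from a twisted
Drinfeld--Jimbo algebra $U_q(\g)$, when the reductive Lie algebra $\g$ may be
chosen freely and specialization at $q=1$ may be combined with contractions,
subquotients, duals and doubles. For a Frobenius Lie algebra $\h$ with
$H^2(\h)=0$ we prove that this happens exactly when $\h$ is a limit of
intersections of Lagrangian subalgebras of $\g\oplus\g$ with the diagonal. We
then construct twists that come from no $U_q(\g)$: the very general member of a
family with solvable carriers, and an explicit twist attached to binary cubic
forms.
\end{abstract}
\hspace{0.9cm}{\it Keywords:} Hopf algebras, Drinfeld twists, Lie bialgebras,
contractions

\section{Introduction}
Twisting and contraction are two standard ways of making new quantum groups out
of old ones. Recall that a twist of a topological Hopf algebra $H$ is an
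invertible element $F\in H\otimes H$, normalized by the counit, such that
\begin{equation}
F^{12}(\Delta\otimes{\rm id})(F)=F^{23}({\rm id}\otimes\Delta)(F).
\end{equation}
The algebra $H$ with the coproduct $F\Delta F^{-1}$ is denoted by $H^F$. As in
\cite{Sa}, twists of $U(\h)[[t]]$ will be called semi-classical and twists of
$U_q(\g)$ quantum. Samsonov \cite{Sa} obtained the extended Jordanian twists of
\cite{GZ,KLM} by specializing quantum twists at $q=1$; see also \cite{KST}. He
treated the twist of Connes and Moscovici \cite{CM} in the same way, after
placing a quotient of their Hopf algebra inside a twisted $U(\mathfrak{sl}_3)$.
Quantum twists are often easier to handle, so one would like to know whether
every semi-classical twist can be reached like this.

By the work of Halbout and Enriquez \cite{H,EH}, classical twists of Lie
bialgebras can always be quantized, so any obstruction is classical. For a fixed
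$\g$ the relevant objects are the boundary solutions of Gerstenhaber and
Giaquinto \cite{GG}. They asked for a classification of these, and showed by
counting dimensions that certain abelian $r$-matrices are not boundary
solutions. Their examples depend on the embedding: an abelian carrier can be
moved into a Cartan subalgebra, and there its twist is already a twist of
$U_q(\g)$. A twist of $U(\h)[[t]]$ is a universal deformation formula \cite{GZ}
and refers to no ambient algebra. We therefore let $\g$ vary. We also allow any
number of contractions \cite{B} and of passages to subquotients, duals and
doubles. To our knowledge, no twist was known to be out of reach of these
operations.

The paper is arranged as follows. Section \ref{prelim} makes the question
precise. In Section \ref{iso} we attach to a Lie bialgebra its isotropy algebras
and follow them through the operations above. Section \ref{crit} answers the
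question for Frobenius Lie algebras $\h$ with $H^2(\h)=0$, a class which contains
the carriers of the Jordanian and extended Jordanian twists. The twist of such
an $\h$ comes from $U_q(\g)$ if and only if $\h$ is a limit of Lie algebras
$$
\g_\Delta\cap\fl,\qquad \fl\subset\g\oplus\g\ \text{ a Lagrangian subalgebra},
$$
where $\g_\Delta$ is the diagonal (Theorem \ref{main}). These Lagrangian
subalgebras are explicitly classified \cite{Ka,De}. In Section \ref{solv} we
deduce that there are solvable carriers of dimension $134$ whose twists come from
no $U_q(\g)$ (Theorem \ref{generic}). In Section \ref{cubic} a second invariant,
a discrete group, gives the same conclusion for the eight-dimensional carrier
$$
\h=\mathfrak{gl}_2\ltimes S^3\C^2\subset\mathfrak{sl}_5
$$
(Theorem \ref{binary}). Thus not every quantum group is a subquotient of a
contraction of a twisted Drinfeld--Jimbo algebra. Both obstructions apply to
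arbitrary Lie bialgebras, but we do not obtain a complete criterion when
$H^2(\h)\neq0$.

\section{Preliminaries}\label{prelim}
All Lie algebras are complex and finite-dimensional, and $H^2(\h)$ is cohomology
with trivial coefficients. A Lie algebra or bialgebra is a \emph{limit} of a
sequence of others if, in suitable bases, the structure constants converge in the
usual topology. We identify a Lie bialgebra $\fa$ with its Manin triple
$(\fd,\fa,\fb)$, where $\fb\simeq\fa^*$, and write $\langle\ ,\ \rangle$ for the
invariant form on $\fd$.

The classical limit of a twist $F=1\otimes1+tF_1+\cdots$ of $U(\h)[[t]]$ is
$r=F_1^{21}-F_1\in\Lambda^2\h$. The algebra $\h$ is \emph{Frobenius} if for some
$\xi\in\h^*$ the form $\omega(x,y)=\xi([x,y])$ is nondegenerate. The inverse
$r:\h^*\to\h$ of the map $x\mapsto\omega(x,\cdot)$ then solves the classical
Yang--Baxter equation. Twists with this classical limit exist, and their classes
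under the gauge transformations $F\mapsto(w\otimes w)F\Delta(w^{-1})$ are
parametrized by $H^2(\h)[[t]]$, see \cite{Dr,ESW}. In particular there is only one
class if $H^2(\h)=0$. The classical limit of $U^F(\h)[[t]]$ is the triangular Lie
bialgebra $(\h,r)$. Up to the sign of the cobracket, which will not matter, its
Manin triple is
\begin{equation}\label{triangular}
\fd=\h\ltimes\h^*,\qquad \fa=\h,\qquad
\fb=\{r(\eta)+\eta:\eta\in\h^*\}=e^{\ad\xi}\h.
\end{equation}

Let $\g$ be reductive, with a nondegenerate invariant symmetric form $\beta$. For
$\ve\in\C$ put
$$
\fd_\ve=\g\otimes\C[u]/(u^2-\ve^2),\qquad
\langle x+uy,x'+uy'\rangle=\beta(x,y')+\beta(y,x').
$$
The Lagrangian subalgebras of $\fd_\ve$ complementary to $\g$ are the graphs
$\{r(y)+uy\}$ of the skew operators $r:\g\to\g$ satisfying
\begin{equation}\label{mcybe}
[rx,ry]-r([rx,y]+[x,ry])=-\ve^2[x,y].
\end{equation}
For $\ve\ne0$, evaluation at $u=\pm\ve$ identifies $\fd_\ve$ with $\g\oplus\g$,
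the form with a multiple of $\beta\oplus(-\beta)$, and $\g$ with $\g_\Delta$. The
Manin triples $(\g\oplus\g,\g_\Delta,\fl)$, for all choices of $\beta$, will be
called the \emph{Belavin--Drinfeld bialgebras} on $\g$ \cite{BD}. They are the
classical limits of the twisted algebras $U_q(\g)$. For $\ve=0$, equation
(\ref{mcybe}) is the classical Yang--Baxter equation. Its \emph{boundary
solutions} \cite{GG} are the limits of solutions with $\ve\neq0$.

Let $U_q(\g)$, $q=e^\hbar$, be the Drinfeld--Jimbo algebra over $\C[[\hbar]]$
attached to $(\g,\beta)$. We normalize $\hbar$ so that the skew part $r_0$ of its
classical $r$-matrix solves (\ref{mcybe}) with $\ve=1$. Substituting
$\hbar=t\ve^k$, $k\geq1$, gives a topological Hopf algebra $U^{[k]}$ over
$\C[[\ve,t]]$, which reduces to $U(\g)[[t]]$ at $\ve=0$.

\begin{definition}
A \emph{quantum analogue} of a twist $F$ of $U(\g)[[t]]$ is a twist
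$\mathcal F\equiv1\bmod t$ of some $U^{[k]}$ whose value at $\ve=0$ is $F$.
\end{definition}

The quantum twists of \cite{Sa} are of this kind after the substitution
$q=e^{t\ve}$. The next definition is much more permissive.

\begin{definition}
Let $\mathcal Q(\g)$ be the smallest class of Lie bialgebras which contains the
Belavin--Drinfeld bialgebras on $\g$ and is closed under isomorphisms, nonzero
rescalings of the cobracket, sub-bialgebras, duals, Drinfeld doubles and limits. A
quantized enveloping algebra \emph{comes from $U_q(\g)$} if its classical limit
lies in $\mathcal Q(\g)$. A twist $F$ of $U(\h)[[t]]$ comes from $U_q(\g)$ if
$U^F(\h)[[t]]$ does.
\end{definition}

Since a quotient is the dual of a sub-bialgebra of the dual, $\mathcal Q(\g)$ is
also closed under quotients. Subquotients, duals, doubles and contractions of
quantized enveloping algebras induce the same operations on classical limits. So
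anything built from a twisted $U_q(\g)$ by these operations comes from $U_q(\g)$.
Twisting is allowed only at the first step, for otherwise one could obtain $U(\h)$
and then twist it. The following is a routine consequence of known results.

\begin{proposition}\label{analogue}
Let $\h\subset\g$ be a Frobenius subalgebra with $r$-matrix $r$.
\begin{enumerate}
\item If a twist of $U(\h)[[t]]$ with classical limit $r$ has a quantum analogue in
$U_q(\g)$, then $r$ is a boundary solution and $(\h,r)\in\mathcal Q(\g)$.
\item If $r=r(0)$ for a power series $r(\ve)$ solving (\ref{mcybe}), then some twist
of $U(\h)[[t]]$ with classical limit $r$ has a quantum analogue in $U_q(\g)$. If
$H^2(\h)=0$, every such twist has one.
\end{enumerate}
\end{proposition}
\begin{proof}
1. Write $\mathcal F=1\otimes1+t\mathcal F_1+\cdots$. The skew part of the classical
$r$-matrix of $(U^{[k]})^{\mathcal F}$ is
$\ve^kr_0+\mathcal F_1^{21}-\mathcal F_1\in\Lambda^2\g[[\ve]]$. It solves
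(\ref{mcybe}) with parameter $\ve^k$ and has constant term $r$. Hence $r$ lies in
the Zariski closure of the set of solutions with nonzero parameter. This set is
constructible, so $r$ is a limit of its points. Thus $(\g,r)$ is a limit of
Belavin--Drinfeld bialgebras, and $(\h,r)$ is a sub-bialgebra of it.

2. The element $r(\ve)-\ve r_0$ is a classical twist of the Lie bialgebra
$(\g[[\ve]],\ve r_0)$, whose Etingof--Kazhdan quantization with parameter $t$ is
$U^{[1]}$ \cite{EK}. By \cite[Theorem 5.4]{EH}, a classical twist of a Lie bialgebra
lifts to a twist of this quantization, given by a universal formula in the bracket,
the cobracket and the classical twist. We obtain a twist $\mathcal F$ of $U^{[1]}$.
At $\ve=0$ the cobracket vanishes and the classical twist is $r\in\Lambda^2\h$. By
naturality, $\mathcal F|_{\ve=0}$ is a twist of $U(\h)[[t]]$ with classical limit
$r$. If $H^2(\h)=0$, any other one differs from it by a gauge transformation, and
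the gauge element lifts to $U^{[1]}$.
\end{proof}

We shall also need the classification of Lagrangian subalgebras, due to Karolinsky
\cite{Ka} and, for arbitrary forms, to Delorme \cite[Theorem 1]{De}. Every
Lagrangian subalgebra of a reductive Lie algebra $\fd$ with a nondegenerate
invariant symmetric form can be written as
\begin{equation}\label{lagr}
\fl=\fn\oplus\fs\oplus\mathfrak v .
\end{equation}
Here $\fn$ is the nilpotent radical of a parabolic subalgebra of $\fd$, whose Levi
factor has derived algebra $\fm$ and centre $\fz$. The subalgebra $\fs\subset\fm$ is
the graph of an isomorphism between two complementary ideals of $\fm$, and
$\mathfrak v$ is a Lagrangian subspace of $\fz$.

\section{Isotropy algebras and their limits}\label{iso}
Let ${\rm Int}\,\fd$ be the group generated by the automorphisms $e^{\ad x}$,
$x\in\fd$.

\begin{definition}
The \emph{isotropy algebras} of a Manin triple $(\fd,\fa,\fb)$ are the Lie algebras
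$\fa\cap\gamma\fb$ with $\gamma\in{\rm Int}\,\fd$, taken up to isomorphism. We denote
by $\mathcal K(\g)$ the class of Lie algebras isomorphic to $\g_\Delta\cap\fl$ for
some $\beta$ and some Lagrangian subalgebra $\fl\subset\g\oplus\g$.
\end{definition}

The isotropy algebras of Belavin--Drinfeld bialgebras on $\g$ belong to
$\mathcal K(\g)$. By (\ref{triangular}), a Frobenius algebra $\h$ is itself an
isotropy algebra of $(\h,r)$.

\begin{proposition}\label{sub}
If $\fa'$ is a rescaling, the dual, the double or a sub-bialgebra of $\fa$, then every
isotropy algebra of $\fa'$ is an isotropy algebra of $\fa$.
\end{proposition}
\begin{proof}
Rescaling changes only the form on $\fd$. Duality interchanges $\fa$ and $\fb$, and
$\fb\cap\gamma\fa\simeq\fa\cap\gamma^{-1}\fb$. The Manin triple of the double is
$(\fd\oplus\fd,\fd_\Delta,\fa\oplus\fb)$, and
$\fd_\Delta\cap(\gamma_1\fa\oplus\gamma_2\fb)\simeq\fa\cap\gamma_1^{-1}\gamma_2\fb$.

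Let $\fa'\subset\fa$ be a sub-bialgebra. Then $\fc=\fa'+\fb$ is a subalgebra of $\fd$,
the subspace $\fj=\fc^\perp\subset\fb$ is an ideal of $\fc$, and the Manin triple of
$\fa'$ is
\begin{equation}\label{reduction}
(\fd',\fa',\fb')=(\fc/\fj,\ \fa',\ \fb/\fj).
\end{equation}
Any $\gamma'\in{\rm Int}\,\fd'$ is induced by a product $\gamma$ of exponentials of
elements of $\fc$, and $\gamma\fb$ is the full preimage of $\gamma'\fb'$ in $\fc$. Since
$\fa\cap\fc=\fa'$ and $\fa'\cap\fj=0$, the projection $\fc\to\fd'$ maps
$\fa\cap\gamma\fb$ isomorphically onto $\fa'\cap\gamma'\fb'$.
\end{proof}

New isotropy algebras can appear in a limit. The next statement shows that those
with vanishing second cohomology must be approximated by old ones. It is a variant
of the stability theorems for fixed points of Poisson and Dirac structures
\cite{CF,DW,SZ}. We include a proof, since here the ambient bracket varies as well.

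\begin{proposition}\label{stable}
Let a Lie bialgebra $\fa$ be the limit of Lie bialgebras $\fa_n$, and let $\fk$ be an
isotropy algebra of $\fa$ with $H^2(\fk)=0$. Then $\fk$ is a limit of isotropy
algebras of the $\fa_n$.
\end{proposition}
\begin{proof}
Identify all the doubles with one space $\fd=\fa\oplus\fb$ carrying a fixed form, so
that their brackets converge: $[\ ,\ ]_n\to[\ ,\ ]_\infty=[\ ,\ ]$. Let
$\fk=\fa\cap\fl$, where $\fl=\gamma\fb$ and $\gamma$ is a product of exponentials. The
same product, formed with $[\ ,\ ]_n$, takes $\fb$ to a Lagrangian subalgebra $\fl_n$
for that bracket, and $\fl_n\to\fl_\infty=\fl$.

Choose complements $\fa=\fk\oplus\fa_1$ and $\fl=\fk\oplus\fl_1$. The form is
nondegenerate on $\fa_1\oplus\fl_1$, and $\fk$ is Lagrangian in the orthogonal
complement of this space. Let $\fk'\simeq\fk^*$ be an isotropic complement to $\fk$
there, so that
$$
\fd=\fk\oplus\fl_1\oplus\fk'\oplus\fa_1 .
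$$
For large $n\le\infty$ and small $x\in\fk'$, the Lagrangian subalgebra
$\lambda=e^{\ad_nx}\fl_n$ is complementary to $\fk'\oplus\fa_1$. Hence for each
$v\in\fk$ there is a unique element
$$
y(v)=v+\alpha(v)+\sigma(v)\in\lambda,\qquad \alpha(v)\in\fa_1,\quad\sigma(v)\in\fk' .
$$
As $\lambda$ is isotropic, $\sigma(v,w)=\langle\sigma(v),w\rangle$ is a skew form on
$\fk$. Denote it by $\sigma_n(x)$. The maps $\sigma_n$ are holomorphic and converge
uniformly near $0$ to $\sigma_\infty$. Both $\alpha$ and $\sigma$ vanish at
$(n,x)=(\infty,0)$. Every element of $\fa\cap\lambda$ has the form $y(v)$, so
\begin{equation}\label{zero}
\sigma_n(x)=0\quad\Longrightarrow\quad \fa\cap\lambda=\{v+\alpha(v):v\in\fk\}.
\end{equation}
It is therefore enough to find $x_n\to0$ with $\sigma_n(x_n)=0$.

For $n=\infty$ we have $y(v)\equiv v+[x,v]$ modulo $\fl$ and terms of second order in
$x$. Pairing with $w\in\fk$ gives
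$$
\sigma_\infty(x)(v,w)=\langle x,[v,w]\rangle+O(|x|^2).
$$
Thus the derivative of $\sigma_\infty$ at $0$ maps $\fk'$ onto the space of
$2$-coboundaries of $\fk$. By assumption this is the space $Z$ of all $2$-cocycles.
Write $\Lambda^2\fk^*=Z\oplus Y$. By the implicit function theorem there are $x_n\to0$
such that the $Z$-component of $\sigma_n(x_n)$ is zero, that is, $\sigma_n(x_n)\in Y$.

The alternating form $\psi_n(a,b,c)=\langle[a,b]_n,c\rangle$ vanishes on $\lambda$ and
on $\fa$. Put $z(v)=v+\alpha(v)\in\fa$ and expand
$\psi_n(y(v_1),y(v_2),y(v_3))=0$ in powers of $\sigma$. The term without $\sigma$ is
zero, so
$$
\sum_{\rm cyclic}\psi_n\bigl(z(v_1),z(v_2),\sigma(v_3)\bigr)=O(\|\sigma\|^2).
$$
At $x=x_n$ the left side differs from
$\sum_{\rm cyclic}\sigma(v_3,[v_1,v_2])=\pm(d\sigma)(v_1,v_2,v_3)$ by
$o(1)\|\sigma\|$, where $d$ is the Chevalley--Eilenberg differential of $\fk$.
Consequently
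$$
\|d\sigma_n(x_n)\|\le c_n\|\sigma_n(x_n)\|,\qquad c_n\to0 .
$$
Since $d$ is injective on $Y$, this forces $\sigma_n(x_n)=0$ for large $n$. By
(\ref{zero}), the isotropy algebras $\fa\cap e^{\ad_nx_n}\fl_n$ converge to $\fk$.
\end{proof}

\begin{proposition}\label{obstruction}
If $\fa\in\mathcal Q(\g)$, then every isotropy algebra $\fk$ of $\fa$ with
$H^2(\fk)=0$ is a limit of members of $\mathcal K(\g)$.
\end{proposition}
\begin{proof}
The Belavin--Drinfeld bialgebras on $\g$ have this property. By Proposition
\ref{sub} it is preserved by all the operations other than limits. Suppose that
$\fa_n\to\fa$ and that each $\fa_n$ has the property. By Proposition \ref{stable},
$\fk$ is a limit of isotropy algebras $\fk_n$ of the $\fa_n$. Semicontinuity gives
$H^2(\fk_n)=0$ for large $n$. Hence these $\fk_n$ are limits of members of
$\mathcal K(\g)$, and so is $\fk$.
\end{proof}

\section{Twists which come from $U_q(\g)$}\label{crit}
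For the converse we let $\g\oplus\g$ degenerate to $\g\ltimes\g^*$ and follow a
Lagrangian subalgebra along the way. The varieties of Lagrangian subalgebras at the
two ends of this family are studied in \cite{EL,ELi}.

\begin{proposition}\label{construction}
Let $\fl\subset\g\oplus\g$ be a Lagrangian subalgebra such that $\h=\g_\Delta\cap\fl$
is Frobenius, and let $r$ be the $r$-matrix of a Frobenius functional $\xi\in\h^*$.
Then $r=r(0)$ for a holomorphic family $r(\ve)$ of solutions of (\ref{mcybe}).
\end{proposition}
\begin{proof}
Regard $\fl$ as a subalgebra of $\fd_1$, so that $\h=\g\cap\fl$. For $\ve\ne0$ the map
$x+uy\mapsto x+\ve^{-1}uy$ is an isomorphism $\fd_1\to\fd_\ve$ which rescales the form.
It takes $\fl$ to the Lagrangian subalgebra
$$
\fl_\ve=\{\ve x+uy:\ x+uy\in\fl\}.
$$
The elements $y$ occurring here fill the orthogonal complement $\h^\perp$ of $\h$ in
$\g$. Completing a basis of $\h$ to a basis of $\fl$, we see that the family $\fl_\ve$
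extends holomorphically to $\ve=0$, with $\fl_0=\h+u\h^\perp$.

Choose $\zeta\in\g$ with $\beta(\zeta,\cdot)|_\h=\xi$. Let
$\fl'_\ve=e^{\ad(u\zeta)}\fl_\ve$, the exponential being taken in $\fd_\ve$. Then
$$
\fl'_0=\{x+u([\zeta,x]+y):\ x\in\h,\ y\in\h^\perp\}.
$$
We have $\beta([\zeta,x],x')=\omega(x,x')$ for $x,x'\in\h$, so $\fl_0'$ is the graph of
$r$. For small $\ve$ the subalgebra $\fl'_\ve$ is still complementary to $\g$, and it
is the graph of the required $r(\ve)$.
\end{proof}

Recall that a Lie algebra is \emph{rigid} if all sufficiently close Lie brackets are
isomorphic to it.

\begin{theorem}\label{main}
Let $\h$ be a Frobenius Lie algebra with $H^2(\h)=0$, let $r$ be the $r$-matrix of a
Frobenius functional, and let $F$ be a twist with classical limit $r$. For a reductive
Lie algebra $\g$ the following are equivalent.
\begin{enumerate}
\item[(a)] The twist $F$ comes from $U_q(\g)$.
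\item[(b)] The Lie algebra $\h$ is a limit of Lie algebras $\g_\Delta\cap\fl$, where
$\fl\subset\g\oplus\g$ is a Lagrangian subalgebra.
\item[(c)] The pair $(\h,r)$ is a limit of pairs $(\h_n,r_n)$, where the
$\h_n\subset\g$ are Frobenius subalgebras whose twists have quantum analogues in
$U_q(\g)$.
\end{enumerate}
If $\h$ is rigid, these conditions hold if and only if $\h\simeq\g_\Delta\cap\fl$ for
some $\fl$, and also if and only if $F$ has a quantum analogue in $U_q(\g)$ for some
embedding $\h\subset\g$.
\end{theorem}
\begin{proof}
Since $\h$ is an isotropy algebra of $(\h,r)$, Proposition \ref{obstruction} shows that
(a) implies (b).

Assume (b), and realize $\h$ and the approximating algebras
$\h_n\simeq\g_\Delta\cap\fl_n$ on one vector space. For large $n$ the given functional
$\xi$ is Frobenius for $\h_n$, and $H^2(\h_n)=0$. The corresponding $r$-matrices $r_n$
converge to $r$. Propositions \ref{construction} and \ref{analogue}(2) now give (c).

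If (c) holds, then $(\h_n,r_n)\in\mathcal Q(\g)$ by Proposition \ref{analogue}(1), and
(a) follows because $\mathcal Q(\g)$ is closed under limits.

For rigid $\h$, condition (b) means that $\h\simeq\g_\Delta\cap\fl$. Then $F$ has a
quantum analogue by Propositions \ref{construction} and \ref{analogue}(2). The
existence of a quantum analogue implies (a) by Proposition \ref{analogue}(1).
\end{proof}

\begin{example}
Take a quiver without isolated vertices, and vector spaces $V_i$ at its vertices. Put
$$
\fk=\Bigl(\bigoplus_i\mathfrak{gl}(V_i)\Bigr)\Big/\C,\qquad
V=\bigoplus_{i\to j}{\rm Hom}(V_i,V_j).
$$
Suppose that the map $\fk\to V^*$, $X\mapsto Xf$, is bijective for some $f\in V^*$, as
happens for a real Schur root. Then $\h=\fk\ltimes V$ is Frobenius.

Let $\g$ consist of the elements of total trace zero in
$\bigoplus_{i\to j}\mathfrak{gl}(V_i\oplus V_j)$, with the trace form. Let
$\fp\subset\g$ be the parabolic subalgebra with nilpotent radical $V$, and write
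$x\mapsto\bar x$ for the projection to its Levi factor. Let $\theta$ be the isometric
automorphism of the Levi factor which permutes cyclically, for each $i$, the copies of
$\mathfrak{gl}(V_i)$. Then
$$
\fl=\{(x,y)\in\fp\oplus\fp:\ \theta\bar x=\bar y\}
$$
is Lagrangian and $\g_\Delta\cap\fl\simeq\h$. By Propositions \ref{construction} and
\ref{analogue}(2), the $r$-matrix of $\h$ is quantized by a twist which has a quantum
analogue. One arrow between one-dimensional spaces gives the Jordanian twist.
\end{example}

\section{Solvable twists without quantum analogues}\label{solv}
The class $\mathcal K(\g)$ grows with $\g$. Nevertheless, up to an abelian quotient, its
members of a given dimension depend on a number of parameters that is bounded
independently of $\g$.

\begin{proposition}\label{count}
For every reductive $\g$ and every $m$ there is a Zariski closed subset $Z_m(\g)$ of the
space of Lie brackets on $\C^m$, defined over $\overline{\mathbb Q}$, with the following
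properties.
\begin{enumerate}
\item $\dim Z_m(\g)\le m^2+m$.
\item Every $\fk\in\mathcal K(\g)$ has an ideal $\fk^\circ\supset[\fk,\fk]$ whose
bracket, written in any basis, lies in $Z_m(\g)$ for $m=\dim\fk^\circ$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\fd=\g\oplus\g$ and let $D$ be its adjoint group. For $\fl$ as in (\ref{lagr}) put
$$
\fl^\circ=\fn\oplus\fs,\qquad \hat\fl=\fn\oplus\fs\oplus\fz=(\fl^\circ)^\perp .
$$
Then $[\fl,\fl]\subset\fl^\circ$, so for $\fk=\g_\Delta\cap\fl$ we may take
$\fk^\circ=\g_\Delta\cap\fl^\circ$. There are finitely many conjugacy classes of
parabolic subalgebras, and a semisimple Lie algebra has finitely many ideals and outer
automorphisms. Hence the subalgebras $\fl^\circ$, for all forms $\beta$, fall into
finitely many $D$-orbits, each with a representative defined over
$\overline{\mathbb Q}$. It suffices to treat one orbit.

Let $G_\Delta$ and $\hat L$ be the connected algebraic subgroups of $D$ corresponding to
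$\g_\Delta$ and $\hat\fl$. Note that $\hat\fl$ contains the centre of $\fd$ and that
$\hat L$ normalizes $\fl^\circ$. The set
$$
X=\{\gamma\in D:\ \dim(\g_\Delta\cap\gamma\fl^\circ)=m\}
$$
is locally closed. For $\gamma\in X$ the double coset $G_\Delta\gamma\hat L$ has
codimension
$$
\dim\fd/(\g_\Delta+\gamma\hat\fl)=\dim(\g_\Delta\cap\gamma\fl^\circ)=m
$$
in $D$. Let $\widetilde X$ be the variety of pairs consisting of $\gamma\in X$ and a
basis of $\g_\Delta\cap\gamma\fl^\circ$. Then $\dim\widetilde X\le\dim D+m^2$. The group
$G_\Delta\times\hat L$ acts on $\widetilde X$ with orbits of dimension at least
$\dim D-m$. The morphism sending a pair to the structure constants in that basis is
constant on these orbits, so its image has dimension at most $m^2+m$. Take for
$Z_m(\g)$ the union of the closures of these finitely many images.
\end{proof}

We now write down a larger family of carriers. Let $U$ and $W$ be spaces of dimension
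$p$ with fixed bases, and let $\varphi:S^2U\to W$ be a linear map. Make
$A=\C1\oplus U\oplus W$ into a commutative algebra in which $\varphi$ is the product on
$U$ and $W$ annihilates $A_+=U\oplus W$. Write $A^*=\C E\oplus U^*\oplus W^*$, where
$E(1)=1$. Define
$$
\h_\varphi=\C H\oplus A_+\oplus A^*,\qquad [a,f](b)=f(ab)\quad
(a\in A_+,\ f\in A^*,\ b\in A).
$$
Here $A_+$ and $A^*$ are abelian, and $\ad H$ has eigenvalue $1$ on $U\oplus W^*$,
eigenvalue $2$ on $W\oplus U^*$ and eigenvalue $3$ on $E$. This is a solvable Lie algebra
of dimension $4p+2$, with derived algebra $A_+\oplus A^*$.

Let $\xi(f)=f(1)$ for $f\in A^*$, and let $\xi$ vanish on $\C H\oplus A_+$. Then $\omega$
pairs $A_+$ with $U^*\oplus W^*$ and $H$ with $E$, so $\h_\varphi$ is Frobenius. The
element $H$ acts trivially on cohomology but has no zero weight on
$\Lambda^2\h_\varphi^*$. Therefore $H^2(\h_\varphi)=0$.

\begin{theorem}\label{generic}
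Let $p\ge33$, and let the $p^2(p+1)/2$ coefficients of $\varphi$ be algebraically
independent over $\mathbb Q$. Then the twist of $\h_\varphi$ comes from no $U_q(\g)$. In
particular it has no quantum analogue, for any embedding of $\h_\varphi$ into a
reductive Lie algebra.
\end{theorem}
\begin{proof}
Put $N=4p+2$ and suppose that the twist comes from $U_q(\g)$. By Theorem \ref{main},
$\h_\varphi$ is a limit of algebras $\fk_n\in\mathcal K(\g)$. For large $n$ we have
$$
\dim\fk_n^\circ\ge\dim[\fk_n,\fk_n]\ge N-1 .
$$
After passing to a subsequence, the $\fk_n^\circ$ have constant dimension
$m\in\{N-1,N\}$ and converge to a subspace containing $[\h_\varphi,\h_\varphi]$. This
subspace is $[\h_\varphi,\h_\varphi]$ or $\h_\varphi$, and its bracket lies in the closed
set $Z_m(\g)$.

In both cases the coefficients of $\varphi$ occur among the structure constants. The
coordinates of a point of $Z_m(\g)$ generate a field of transcendence degree at most
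$m^2+m$ over $\mathbb Q$. Hence
$$
\tfrac12\,p^2(p+1)\le N^2+N=(4p+2)(4p+3),
$$
which is false for $p\ge33$. The last assertion follows from Proposition
\ref{analogue}(1).
\end{proof}

\section{The twist of binary cubic forms}\label{cubic}
A small example, with rational structure constants, can be found by looking at groups
instead of Lie algebras. For a Manin triple $(\fd,\fa,\fb)$, let $\widetilde D$ be the
simply connected group with Lie algebra $\fd$. Let $A,B\subset\widetilde D$ be the
subgroups generated by $\exp\fa$ and $\exp\fb$. Put
$$
M(\fa)={\rm Ad}(A\cap B)\subset{\rm Aut}\,\fd .
$$

\begin{proposition}\label{bdabelian}
The group $M(\fa)$ is abelian for every Belavin--Drinfeld bialgebra $\fa$.
\end{proposition}
\begin{proof}
We use the eigenspace decomposition of Belavin and Drinfeld \cite{BD}. Let the triple be
$(\g\oplus\g,\g_\Delta,\fl)$. On each simple ideal $\g_i$ the form $\beta$ is $c_i$ times
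the Killing form. Interchanging the two copies of $\g_i$ in $\g\oplus\g$ preserves
$\g_\Delta$ and changes the sign of $c_i$. So we may assume that each $c_i$ has positive
real part or is a positive multiple of $\sqrt{-1}$. A nontrivial nonnegative combination
of the $c_i$ is then nonzero, so $\beta$ does not vanish on any simple subalgebra.
Consequently every isotropic subalgebra of $\g$ is solvable.

Write $\fl=\{(Rx,(R-1)x):x\in\g\}$. Since $\fl$ is a Lagrangian subalgebra, $R+R^*=1$ and
\begin{equation}\label{hom}
[Rx,Ry]=R(x\circ y),\qquad [(R-1)x,(R-1)y]=(R-1)(x\circ y),
\end{equation}
where $x\circ y=[Rx,y]+[x,Ry]-[x,y]$. By (\ref{hom}), the operators $R$ and $R-1$ take
$R$-stable subalgebras to $R$-stable subalgebras. Thus, for large $k$,
$$
\fp_+=R^k\g,\qquad \fp_-=(R-1)^k\g,\qquad \g'=\fp_+\cap\fp_-
$$
are subalgebras, and $\fp_++\fp_-=\g$. On $\g'$ both $R$ and $R-1$ are invertible, and
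$1-R^{-1}$ is an automorphism of $\g'$ without eigenvalue $1$. Every automorphism of a
nonzero semisimple Lie algebra has eigenvalue $1$ \cite{BM}, so $\g'$ is solvable.

Next, $\fp_+^\perp=\ker(R-1)^k$ is an isotropic ideal of $\fp_+$ with complement $\g'$.
Hence $\fp_+$ is solvable and lies in a Borel subalgebra $\fb_+$. The nilpotent radical
$\fn_+=\fb_+^\perp$ is contained in $\fp_+^\perp\subset\fp_+$, so it is the set of
nilpotent elements of $\fp_+\cap[\g,\g]$. The same holds for $\fp_-$, with a Borel
subalgebra $\fb_-$. Since $\fb_++\fb_-=\g$, these Borel subalgebras are opposite.

An element of $M(\fa)$ has the form $(\gamma,\gamma)$ with $\gamma\in{\rm Int}\,\g$, and it
preserves $\fl$. Therefore $\gamma$ commutes with $R$ and preserves $\fp_\pm$ and
$\fn_\pm$. So $\gamma$ lies in the maximal torus determined by $\fb_+$ and $\fb_-$.
\end{proof}

\begin{proposition}\label{abelian}
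The group $M(\fa)$ is abelian for every $\fa\in\mathcal Q(\g)$.
\end{proposition}
\begin{proof}
Rescaling, duality and doubling do not change $M(\fa)$, as one sees from the Manin
triples in the proof of Proposition \ref{sub}. It remains to treat sub-bialgebras and
limits.

Let $\fa'\subset\fa$, with the notation of (\ref{reduction}), and let $\widetilde C$ be
the simply connected group of $\fc$. The kernel of $\widetilde C\to\widetilde D'$ is
connected, hence generated by $\exp\fj\subset\exp\fb$. Given $g'\in A'\cap B'$, lift it to
a product $g\in\widetilde C$ of elements of $\exp\fa'$. It also has a lift which is a
product of elements of $\exp\fb$. The two lifts differ by an element of the kernel, so $g$
too is a product of elements of $\exp\fb$. The image of $g$ in $\widetilde D$ therefore
lies in $A\cap B$. It preserves $\fc$ and $\fj$, and induces ${\rm Ad}\,g'$ on $\fc/\fj$.
Thus $M(\fa')$ is abelian if $M(\fa)$ is.

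Let $\fa_n\to\fa$. It suffices to show that every element of $M(\fa)$ is a limit of
elements of $M(\fa_n)$. Write $g\in A\cap B$ both as a word $a$ in $\exp\fa$ and as a word
$b$ in $\exp\fb$. Let $a_n,b_n$ be the values of the same words in $\widetilde D_n$.

Being simply connected, $\widetilde D$ is presented by the symbols $\exp x$ and the
relations
$$
\exp x=(\exp(x/k))^k,\qquad \exp x\,\exp y=\exp(x*y),
$$
where in the second relation $x,y$ lie in a small ball and $x*y$ is the
Campbell--Hausdorff series. So the word $a^{-1}b$ is a product of finitely many conjugates
of relators. In $\widetilde D_n$ each of these conjugates is the exponential of an element
tending to $0$. Hence $a_n^{-1}b_n=\exp z_n$ with $z_n\to0$.

Since $\fd=\fa\oplus\fb$, the inverse function theorem gives
$\exp z_n=\exp x_n\exp(-y_n)$, with $x_n\in\fa$ and $y_n\in\fb$ tending to $0$. Then
$$
g_n=a_n\exp x_n=b_n\exp y_n
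$$
lies in $A_n\cap B_n$, and ${\rm Ad}\,g_n\to{\rm Ad}\,g$.
\end{proof}

Now let $V=S^3\C^2$, so that $V^*$ is the space of binary cubic forms, and put
$$
\h=\mathfrak{gl}_2\ltimes V,\qquad \xi(X+v)=f(v),\qquad f=x^3+y^3 .
$$
The operators $x\partial_x,\ y\partial_x,\ x\partial_y,\ y\partial_y$ take $f$ to a basis
of $V^*$. It follows that the form $\omega(X+v,Y+w)=f(Xw-Yv)$ is nondegenerate. The
scalar matrices act on $V$ with nonzero weight, so $H^2(\h)=H^2(\mathfrak{gl}_2)=0$. Thus
$\h$ carries a twist $F$, unique up to gauge. The affine action of $\h$ on $V$ embeds it
in $\mathfrak{sl}_5$, so $F$ is also a twist of $U(\mathfrak{sl}_5)[[t]]$.

\begin{theorem}\label{binary}
The twist $F$ of $\mathfrak{gl}_2\ltimes S^3\C^2$ comes from no $U_q(\g)$. In particular
it has no quantum analogue, for any embedding of its carrier into a reductive Lie algebra.
\end{theorem}
\begin{proof}
Let $\widetilde H$ be the universal cover of $GL_2\ltimes V$. By (\ref{triangular}),
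$$
\widetilde D=\widetilde H\ltimes\h^*,\qquad A=\widetilde H,\qquad
B=\exp(\xi)\,\widetilde H\exp(-\xi).
$$
So $A\cap B$ is the stabilizer of $\xi$ in $\widetilde H$. It contains lifts of the
matrices
$$
\begin{pmatrix}\rho&0\\0&\rho^{-1}\end{pmatrix},\qquad
\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \rho=e^{2\pi i/3},
$$
because both fix $f$. Their adjoint actions on $\mathfrak{gl}_2$ generate the symmetric
group $S_3$. Hence $M(\h,r)$ is not abelian, and Proposition \ref{abelian} shows that
$(\h,r)$ lies in no $\mathcal Q(\g)$. The last assertion follows from Proposition
\ref{analogue}(1).
\end{proof}

\begin{example}
The same argument applies to the Frobenius algebras
$$
(\mathfrak{sl}_3\oplus\mathfrak{gl}_2)\ltimes(S^2\C^3\otimes\C^2),\qquad
(\mathfrak{sl}_5\oplus\mathfrak{gl}_4)\ltimes(\Lambda^2\C^5\otimes\C^4).
$$
The duals of these modules are the prehomogeneous spaces which parametrize quartic and
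quintic field extensions, and their generic stabilizers act through finite groups with
quotients $S_4$ and $S_5$ \cite{WY}. So the twists of these two algebras also come from
no $U_q(\g)$.
\end{example}

\end{document}
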